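\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Tr}{\operatorname{Tr}}
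\newcommand{\tor}{\operatorname{tor}}
\newcommand{\Cl}{\mathrm{Cl}_{\fm,\Gamma}}
\newcommand{\unk}{\underline{N}(\fk)}
\newcommand{\Sig}{\Sigma_{\beta,I}}
\newcommand{\Smin}{\Sigma_{\beta,I}^{\min}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Vectors of lowest energy and minimal KMS states]
{Vectors of lowest energy and minimal KMS states\\ for actions of congruence monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L55; Secondary 11M55, 11R04, 82B10}

\begin{abstract}
We give a short proof of the theorem of Bruce, Laca and Takeishi that counts the
connected components of the space of minimal type I KMS states for the action of a
congruence monoid on a ring of algebraic integers, and sums their partition
functions. The proof takes place in the left regular C*-algebra and needs no prior
classification of KMS states or of traces. A single vector of lowest energy
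determines the partition function of a type I factor state. The minimal states
correspond to the characters of finitely many groups of affine maps, and their
components are counted by abelianizing these groups.
\end{abstract}

\maketitle
\setlength{\parindent}{0cm}\setlength{\parskip}{0.25cm}

\section{Introduction}

The Riemann zeta function is the partition function of the system of Bost and
Connes \cite{BC}, and this example has prompted a long search for arithmetic
information in the equilibrium states of C*-dynamical systems. One source of
further examples is the left regular C*-algebra of an $ax+b$-semigroup. Its phase
transition was found by Laca and Raeburn \cite{LR} over the natural numbers, by
Cuntz, Deninger and Laca \cite{CDL} over the ring of integers $R$ of a number
field, and by Bruce \cite{Bru1,Bru2} when the multiplicative part is a congruence
monoid $R_{\fm,\Gamma}$. In the last two settings, pure phases at the same
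temperature can have different partition functions.

Bruce, Laca and Takeishi \cite{BLT} turned this multiplicity into an invariant.
Among the extremal KMS$_\beta$ states of type I, for $\beta>2$, they call
\emph{minimal} those whose normalized partition function has the least residue.
Their main result \cite[Theorem~7.6]{BLT} gives the number of connected components
of the space of minimal states and the sum of the normalized partition functions
over these components. It implies that the system determines a generalized class
number and the Dedekind zeta function with finitely many Euler factors removed.

The proof in \cite{BLT} starts from the classification of all low-temperature KMS
states by traces on certain group C*-algebras \cite{Bru2}, which rests on a
groupoid model and on Neshveyev's theorem \cite{Nesh}. The extremal traces are
described by ergodic measures on tori, following \cite{Nesh,LaWa}. Representations
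are then induced using a presentation of the algebra, their von Neumann algebras
are computed, and the resulting states are matched with the groupoid formulas.
Finally, the numbers of fixed points on the different tori are compared. Bruce and
Takeishi \cite{BT} later described the type I factor KMS states of groupoid
algebras for which the kernel of the cocycle is principal, but this hypothesis
fails for the present systems.

Here we prove the theorem in full without any of these steps. A type I factor KMS
state comes with a compact density operator, so its space of lowest energy is
finite dimensional. That space contains a joint eigenvector for the projections
indexed by cosets of ideals. Since no operator can lower the energy of this vector,
only finitely many of the projections fix it. It therefore belongs to one coset,
and its translates display the whole representation. The outside facts we need are
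textbook ones: extremal KMS states are the factor KMS states, solvable groups have
F{\o}lner sequences, ray class groups are finite, unit groups are finitely
generated, and ray classes have equal density. We do not recover the results of
\cite{BLT} on type II states, on faithfulness, or on the sizes of the orbits
attached to non-minimal states, none of which enters the statement of the theorem.

Several of the ingredients have earlier sources. Hilbert spaces graded by cosets,
and the groups $\fa\rtimes R^*$, appear in \cite[Section~7]{CDL}; see also
\cite[Section~6.6]{CELY}. The projections are those of Li's constructible ideals
\cite{Li}, computed for congruence monoids in \cite[Section~3]{Bru1}, and partial
representations were used to study KMS states in \cite{EL}. The link between ground
states and ideals of least norm is known from \cite[Section~8]{CDL} and \cite{LLN},
and the passage from a type I state to a ground state is in
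\cite[Corollary~2.7]{BLT}. Our contribution is to use this link to find the type I
states directly, and to count components by abelianization.

The paper is organized as follows. Section~\ref{sec:density} concerns general
systems and reduces the KMS condition for a type I factor state to a commutation
relation. Section~\ref{sec:monoids} introduces congruence monoids and the operators
we work with. In Section~\ref{sec:lowest} we compute all partition functions,
Proposition~\ref{prop:structure}, and parametrize the states of multiplicity one,
Proposition~\ref{prop:characters}. In Section~\ref{sec:minimal} we see that these
are the minimal states and obtain the main result, Theorem~\ref{thm:main}.

\section{Density operators of type I equilibrium states}\label{sec:density}

Let $\sigma$ be a time evolution on a separable unital C*-algebra $A$ and let
$\beta>0$. Suppose that $A$ is generated by a family $\{v_g\}$, closed under
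adjoints, such that $\sigma_t(v_g)=N(g)^{it}v_g$ for some numbers $N(g)>0$. We
write $\Sig$ for the set of extremal KMS$_\beta$ states of type I, with the weak-*
topology. Recall that a KMS$_\beta$ state is extremal if and only if it is a factor
state \cite[Theorem~5.3.30(3)]{BR}.

A \emph{Gibbs pair} $(\pi,\rho)$ consists of an irreducible representation $\pi$ of
$A$ on a Hilbert space $\cH$ and a positive trace-class operator $\rho$ on $\cH$,
with $\|\rho\|=1$, such that
\begin{equation}\label{eq:gibbs}
\rho\,\pi(v_g)=N(g)^{-\beta}\,\pi(v_g)\,\rho\qquad\text{for all }g.
\end{equation}
The following is a form of \cite[Lemma~4.3]{CCM} and \cite[Proposition~2.1]{BLT}.
In our setting it can be proved without modular theory.

\begin{lemma}\label{lem:gibbs}
The formula $\varphi(a)=\Tr(\pi(a)\rho)/\Tr(\rho)$ gives a bijection between
unitary equivalence classes of Gibbs pairs and states $\varphi\in\Sig$.
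\end{lemma}

\begin{proof}
If $\varphi$ is a type I factor state, then $\pi_\varphi(A)''\cong\cB(\cH)$ and
$\varphi$ extends to a normal state of this algebra. So $\varphi$ has the stated
form, with $\pi$ irreducible and $\rho$ positive, of trace class and of norm one.
Conversely, the GNS representation of a state of this form is a multiple of $\pi$.
Hence the state is a type I factor state and determines $\pi$ up to equivalence. It
then determines $\rho$, because $\pi(A)$ is $\sigma$-weakly dense in $\cB(\cH)$.

The KMS$_\beta$ condition is equivalent to
$\varphi(v_ga)=N(g)^{-\beta}\varphi(av_g)$ for all $g$ and all $a\in A$, since
iterating this identity gives the condition for products of generators. In terms of
$\rho$ the identity reads
\[
\Tr\Big(\big(\rho\,\pi(v_g)-N(g)^{-\beta}\pi(v_g)\,\rho\big)\pi(a)\Big)=0 ,
\]
which by the same density is equivalent to \eqref{eq:gibbs}.
\end{proof}

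By \eqref{eq:gibbs} the kernel of $\rho$ is invariant under $\pi$, hence zero. Thus
$\rho=e^{-\beta H}$ for a positive self-adjoint operator $H$, and $\ker(1-\rho)$ is
the space of vectors of lowest energy.

\begin{definition}[{\cite[Definition~2.4]{BLT}}]
The \emph{partition function} of $\varphi\in\Sig$ is
$Z_\varphi(s):=\Tr(e^{-sH})=\Tr(\rho^{s/\beta})$.
\end{definition}

\section{Congruence monoids and partial isometries}\label{sec:monoids}

Let $K$ be a number field with ring of integers $R$, and let
$\fm=\fm_\infty\fm_0$ be a modulus for $K$. A nonzero $a\in R$ prime to $\fm_0$ has
a residue $[a]_\fm$ in
$(R/\fm)^*=\prod_{w\mid\fm_\infty}\{\pm1\}\times(R/\fm_0)^*$, given by its signs at
the real places in $\fm_\infty$ and its class modulo $\fm_0$. For a subgroup
$\Gamma$ of $(R/\fm)^*$, the \emph{congruence monoid} $M=R_{\fm,\Gamma}$ consists
of those $a$ with $[a]_\fm\in\Gamma$. Put $K_{\fm,\Gamma}=M^{-1}M$ and note that
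$R\cap K_{\fm,\Gamma}=M$. The group $U=R^*_{\fm,\Gamma}=R^*\cap M$ is finitely
generated by Dirichlet's unit theorem.

Let $\cI_\fm$ be the group of fractional ideals prime to $\fm_0$, and let
$\Cl=\cI_\fm/i(K_{\fm,\Gamma})$, where $i(t)=tR$. This is a quotient of the ray
class group modulo $\fm$, so it is finite. For $\fk\in\Cl$ let $\unk$ be the least
norm of an integral ideal in $\fk$, and for $\Re s>1$ put
\[
\zeta_\fk(s)=\sum_{\fa\in\fk,\ \fa\subseteq R}N(\fa)^{-s},\qquad
\zeta_{K,\fm}(s)=\sum_{\fk\in\Cl}\zeta_\fk(s).
\]
We use two classical facts.
\begin{enumerate}
\item[(N1)] Every class $\fk$ contains an integral ideal prime to any given nonzero
ideal $\fn$ of $R$.
\item[(N2)] Every $\zeta_\fk$ has a simple pole at $s=1$, with a residue $r>0$ that
does not depend on $\fk$.
\end{enumerate}
For (N1), take an integral $\fb\in\fk^{-1}$. The Chinese remainder theorem gives a
totally positive $a\in1+\fm_0$ with the same valuation as $\fb$ at every prime
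dividing $\fb\fn$, and $a\fb^{-1}$ is the required ideal. For ray classes, (N2) is
\cite[Chapter~VI, Corollary~2.9]{Mil}, and every $\fk$ is a union of the same
number of ray classes.

Let $G$ be the group of affine maps of $K$ of the form $z\mapsto(az+b)/c$, with
$a,c\in M$ and $b\in R$. For such a map $g$ put $N(g)=|N_{K/\QQ}(a/c)|$. We
identify the $ax+b$-semigroup $R\rtimes M$ with
\[
P=\{g\in G: gR\subseteq R\},
\]
so that $G=P^{-1}P$. The algebra $A=C^*_\lambda(R\rtimes R_{\fm,\Gamma})$ is
generated by the isometries $\lambda_p\colon\delta_q\mapsto\delta_{pq}$ of
$\ell^2(P)$. Its time evolution is given by
$\sigma_t(\lambda_p)=N(p)^{it}\lambda_p$.

Let $\cC_\fk$ be the set of cosets $x+\fa$ with $x\in R$ and $\fa$ an integral
ideal in $\fk$. Put $\cC=\bigsqcup_\fk\cC_\fk$ and $N(x+\fa)=N(\fa)$. For
$C\in\cC_\fk$ we have
\begin{equation}\label{eq:orbit}
\cC_\fk=\{gC: g\in G,\ gC\subseteq R\},\qquad N(gC)=N(g)N(C).
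\end{equation}
Indeed, for $t\in K_{\fm,\Gamma}$ and $x,y\in R$, the map $z\mapsto t(z-x)+y$ lies
in $G$ and takes $x+\fa$ to $y+t\fa$. Also, a nonempty intersection of two cosets
is a coset of the intersection of the two fractional ideals. So $C\cap D$ and
$R\cap g^{-1}D$ belong to $\cC\cup\{\emptyset\}$ whenever $C,D\in\cC$ and $g\in G$.

For $g\in G$ and $C\in\cC\cup\{\emptyset\}$, define operators on $\ell^2(P)$ by
\[
v_g\delta_p=\begin{cases}\delta_{gp}&\text{if }gpR\subseteq R,\\
0&\text{otherwise,}\end{cases}
\qquad\qquad
e_C\delta_p=\begin{cases}\delta_{p}&\text{if }pR\subseteq C,\\
0&\text{otherwise.}\end{cases}
\]
Evaluating on basis vectors gives $v_g^*=v_{g^{-1}}$, $e_R=1$, $e_\emptyset=0$ and,
for $C,D\in\cC$,
\begin{equation}\label{eq:relations}
e_Ce_D=e_{C\cap D},\qquad v_g^*e_Dv_g=e_{R\cap g^{-1}D},\qquad
v_hv_g=v_{hg}\,v_g^*v_g .
\end{equation}
Since $v_{p^{-1}q}=\lambda_p^*\lambda_q$, the $v_g$ lie in $A$, generate it, and
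satisfy $\sigma_t(v_g)=N(g)^{it}v_g$. Thus Section~\ref{sec:density} applies.

The $e_C$ lie in $A$ as well. Given $C=x+\fa$, use (N1) to choose an integral ideal
$\fb$ prime to $\fa$ in the class of $\fa$, and write $\fa\fb^{-1}=tR$ with
$t\in K_{\fm,\Gamma}$. Then $R\cap tR=\fa$, so for $g(z)=tz+x$ we get
\begin{equation}\label{eq:eC}
e_C=e_{R\cap gR}=v_gv_{g^{-1}}.
\end{equation}

Given a unital representation $\pi$ of $A$ on $\cH$, we write $V_g=\pi(v_g)$ and
$E_D=\pi(e_D)$. For $C\in\cC$ let $\cH_C$ be the space of vectors $\xi$ such that,
for all $D\in\cC$,
\[
E_D\xi=\begin{cases}\xi&\text{if }C\subseteq D,\\0&\text{otherwise.}\end{cases}
\]
These are distinct joint eigenspaces of the $E_D$, so they are mutually orthogonal.

\begin{lemma}\label{lem:transport}
Let $C\in\cC_\fk$ and $g\in G$.
\begin{enumerate}
\item[(i)] If $gC\not\subseteq R$, then $V_g\cH_C=0$. If $gC\subseteq R$, then
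$V_g$ maps $\cH_C$ unitarily onto $\cH_{gC}$, and $V_hV_g=V_{hg}$ on $\cH_C$ for
all $h\in G$.
\item[(ii)] If $\xi\in\cH_C$ is cyclic for $\pi$, then
$\cH=\bigoplus_{D\in\cC_\fk}\cH_D$, and $\cH_D$ is the closed span of the vectors
$V_g\xi$ with $gC=D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi\in\cH_C$ and $D\in\cC$. By \eqref{eq:relations},
$\|E_DV_g\xi\|^2=\langle E_{R\cap g^{-1}D}\,\xi,\xi\rangle$, which is $\|\xi\|^2$
if $gC\subseteq D$ and $0$ otherwise. The case $D=R$ shows that $V_g$ is zero on
$\cH_C$ if $gC\not\subseteq R$ and isometric on $\cH_C$ if $gC\subseteq R$. In the
latter case, letting $D$ vary shows that $V_g\xi\in\cH_{gC}$, and the last relation
in \eqref{eq:relations} gives $V_hV_g\xi=V_{hg}\xi$. The same statements for
$g^{-1}$ and $gC$ provide the inverse map. This proves (i).

By (i), the span of the vectors $V_g\xi$ with $gC\subseteq R$ contains $\xi$ and is
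invariant under every $V_h$, so it is dense when $\xi$ is cyclic. Part (ii) now
follows from \eqref{eq:orbit} and orthogonality.
\end{proof}

\section{Vectors of lowest energy and partition functions}\label{sec:lowest}

From now on $\beta>2$. The next proposition is the key step.

\begin{proposition}\label{prop:structure}
Let $(\pi,\rho)$ be the Gibbs pair of a state $\varphi\in\Sig$. There are a unique
class $\fk$ and a unique integer $d\geq1$ such that
\begin{equation}\label{eq:structure}
\cH=\bigoplus_{D\in\cC_\fk}\cH_D,\qquad \dim\cH_D=d,\qquad
\rho|_{\cH_D}=\Big(\frac{N(D)}{\unk}\Big)^{-\beta}\qquad(D\in\cC_\fk).
\end{equation}
Consequently $Z_\varphi(s)=d\,\unk^s\,\zeta_\fk(s-1)$ for $\Re s>2$.
\end{proposition}

\begin{proof}
The projections $E_C$ commute with each other, and they commute with $\rho$ by
\eqref{eq:gibbs} and \eqref{eq:eC}. Since $\rho$ is positive, compact and of norm
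one, $\ker(1-\rho)$ is nonzero and finite dimensional. So it contains a unit vector
$\xi$ that is an eigenvector of every $E_C$. Put
\[
\cD=\{C\in\cC: E_C\xi=\xi\}.
\]
Suppose that $C\in\cD$ and $gC\subseteq R$. Then
$V_g^*V_g=E_{R\cap g^{-1}R}\geq E_C$, so $V_g\xi\neq0$. By \eqref{eq:gibbs} this
vector is an eigenvector of $\rho$ with eigenvalue $N(g)^{-\beta}$, and
$\|\rho\|=1$ forces $N(g)\geq1$. In view of \eqref{eq:orbit}, \emph{every member of
$\cD$ has the least norm in its class}.

There are finitely many classes and finitely many cosets of each norm, so $\cD$ is
finite. It contains $R$ and is closed under intersections, so it has a smallest
member $C$, say in $\cC_\fk$. Then $\cD=\{D\in\cC:C\subseteq D\}$, which means that
$\xi\in\cH_C$. Moreover $N(C)=\unk$.

As $\pi$ is irreducible, $\xi$ is cyclic, and Lemma~\ref{lem:transport}(ii) gives
the decomposition of $\cH$. The vectors $V_g\xi$ with $gC=D$, which span a dense
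subspace of $\cH_D$, all have the eigenvalue
$N(g)^{-\beta}=(N(D)/\unk)^{-\beta}$ for $\rho$. In particular
$\cH_C\subseteq\ker(1-\rho)$ has finite dimension $d$, and
Lemma~\ref{lem:transport}(i) shows that $\dim\cH_D=d$ for all $D\in\cC_\fk$.
Uniqueness is clear. Finally, an ideal $\fa$ has $N(\fa)$ cosets in $R$, so
\[
\Tr(\rho^{s/\beta})=d\sum_{\fa\in\fk,\ \fa\subseteq R}N(\fa)
\Big(\frac{N(\fa)}{\unk}\Big)^{-s}=d\,\unk^s\,\zeta_\fk(s-1).\qedhere
\]
\end{proof}

We call $\fk$ the \emph{class} and $d$ the \emph{multiplicity} of $\varphi$. To
describe the states of multiplicity one, fix an integral ideal $\fa_\fk$ in each
class and let
\[
S_\fk=\{g\in G:g\fa_\fk=\fa_\fk\}=\fa_\fk\rtimes U .
\]
Let $\widehat{S}_\fk$ be the compact group of homomorphisms $S_\fk\to\TT$.

\begin{lemma}\label{lem:existence}
For each $\chi\in\widehat S_\fk$ there is a representation of $A$ with a cyclic
unit vector $\xi$ such that
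\begin{equation}\label{eq:vacuum}
\xi\in\cH_{\fa_\fk}\qquad\text{and}\qquad V_g\xi=\chi(g)\xi\quad(g\in S_\fk).
\end{equation}
The vector state $\omega_\chi$ of $\xi$ is determined by \eqref{eq:vacuum} and
depends weak-* continuously on $\chi$.
\end{lemma}

\begin{proof}
Write $\fa=\fa_\fk$ and $S=S_\fk$. By (N1) there is an integral ideal
$\fb_n\in\fk^{-1}$ prime to $n!$. Then $\fa\fb_n=a_nR$ for some $a_n\in M$; let
$p_n\in P$ be multiplication by $a_n$. For $h\in S$ we have $hp_nR=x+\fa\fb_n$ with
$x=h(0)\in\fa$. If $D=y+\fd\in\cC$ and $n\geq N(\fd)$, then $\fb_n$ is prime to
$\fd$, so $\fa\fb_n\subseteq\fd$ only if $\fa\subseteq\fd$. Hence
\begin{equation}\label{eq:eventually}
hp_nR\subseteq D\iff\fa\subseteq D\qquad(h\in S,\ n\geq N(D)).
\end{equation}
The group $S$ is solvable, so it has a left F{\o}lner sequence $(F_n)$. Consider
the unit vectors
\[
\xi_n=|F_n|^{-1/2}\sum_{h\in F_n}\overline{\chi(h)}\,\delta_{hp_n}\in\ell^2(P),
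\]
and let $\omega$ be a weak-* cluster point of their vector states on $A$. By
\eqref{eq:eventually}, $\omega(e_D)$ is $1$ if $\fa\subseteq D$ and $0$ otherwise.
For $g\in S$ we have
$\langle v_g\xi_n,\xi_n\rangle=\chi(g)\,|gF_n\cap F_n|/|F_n|$, so
$\omega(v_g)=\chi(g)$. By the case of equality in the Cauchy--Schwarz inequality,
the GNS vector of $\omega$ satisfies \eqref{eq:vacuum}.

Now let $\xi$ be any unit vector satisfying \eqref{eq:vacuum}. By
Lemma~\ref{lem:transport}(i), $\langle V_{g_m}\cdots V_{g_1}\xi,\xi\rangle$ equals
$\chi(g_m\cdots g_1)$ if $g_m\cdots g_1\in S$ and $g_j\cdots g_1\fa\subseteq R$ for
all $j$, and it is zero otherwise. These conditions do not involve $\chi$, and the
products $v_{g_m}\cdots v_{g_1}$ span a dense subspace of $A$. This proves the last
assertion.
\end{proof}

\begin{proposition}\label{prop:characters}
The set of states in $\Sig$ of multiplicity one is homeomorphic to
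$\bigsqcup_{\fk\in\Cl}\widehat S_\fk$, in such a way that $\widehat S_\fk$
corresponds to the states of class $\fk$.
\end{proposition}

\begin{proof}
For each $D\in\cC_\fk$ choose $g_D\in G$ with $g_D\fa_\fk=D$. Given
$\chi\in\widehat S_\fk$, let $\pi$ and $\xi$ be as in Lemma~\ref{lem:existence}.
Every $g$ with $g\fa_\fk=D$ lies in $g_DS_\fk$, so Lemma~\ref{lem:transport} shows
that $\cH=\bigoplus_{D\in\cC_\fk}\cH_D$ with $\cH_D=\CC V_{g_D}\xi$. An operator
commuting with $\pi(A)$ preserves $\cH_{\fa_\fk}=\CC\xi$, and is therefore scalar
because $\xi$ is cyclic. Thus $\pi$ is irreducible.

Define $\rho$ by the formula in \eqref{eq:structure}. It has norm one, it is of
trace class because $\beta>2$, and it satisfies \eqref{eq:gibbs} by
Lemma~\ref{lem:transport}(i) and \eqref{eq:orbit}. So $(\pi,\rho)$ is a Gibbs pair,
and its state
\[
\varphi_{\fk,\chi}(a)=\frac{1}{\zeta_\fk(\beta-1)}\sum_{D\in\cC_\fk}
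N(D)^{-\beta}\,\omega_\chi(v_{g_D}^*a\,v_{g_D})\qquad(a\in A)
\]
lies in $\Sig$ and has class $\fk$ and multiplicity one. The series converges
uniformly in $\chi$, so $\varphi_{\fk,\chi}$ depends continuously on $\chi$.

Conversely, let $\varphi\in\Sig$ have class $\fk$ and multiplicity one, and let
$(\pi,\rho)$ be its Gibbs pair. By Lemma~\ref{lem:transport}(i), $S_\fk$ acts on
the line $\cH_{\fa_\fk}$ through a character $\chi$. A unit vector in this line is
cyclic and satisfies \eqref{eq:vacuum}, so $\pi$ is the GNS representation of
$\omega_\chi$. Since $\rho$ is given by \eqref{eq:structure}, we get
$\varphi=\varphi_{\fk,\chi}$. This also shows that $(\fk,\chi)$ can be read from
the Gibbs pair, and hence from the state. Therefore
$(\fk,\chi)\mapsto\varphi_{\fk,\chi}$ is a continuous bijection from a compact
space onto a Hausdorff space, and so is a homeomorphism.
\end{proof}

\section{The space of minimal states}\label{sec:minimal}

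Let $\cF_R$ be the set of points fixed by $U$ in the Pontryagin dual $\widehat R$
of the additive group of $R$, and put
\begin{equation}\label{eq:kappa}
\kappa=\begin{cases}1&\text{if }R^*_{\fm,\Gamma}=\{1\},\\
|\tor(R^*_{\fm,\Gamma})|\cdot|\cF_R|&\text{if }R^*_{\fm,\Gamma}\neq\{1\}.
\end{cases}
\end{equation}
The following count takes the place of the comparison of fixed points in
\cite[Proposition~7.2]{BLT}.

\begin{lemma}\label{lem:components}
The number $\kappa$ is finite, and every $\widehat S_\fk$ has exactly $\kappa$
connected components.
\end{lemma}

\begin{proof}
Let $J$ be the ideal of $R$ generated by the elements $u-1$ with $u\in U$. The
commutator of $z\mapsto uz$ and $z\mapsto z+x$ is translation by $(u-1)x$, so the
abelianization of $S_\fk$ is $(\fa_\fk/J\fa_\fk)\times U$. This group is finitely
generated, so the number of components of its dual $\widehat S_\fk$ is the order of
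its torsion subgroup. If $U=\{1\}$, the group is $\fa_\fk\cong\ZZ^{[K:\QQ]}$, which
is torsion-free. Otherwise $J\neq0$, and since $\cF_R$ is the annihilator of $J$,
\[
|\fa_\fk/J\fa_\fk|=N(J\fa_\fk)/N(\fa_\fk)=N(J)=|\cF_R|.\qedhere
\]
\end{proof}

\begin{definition}[{\cite[Definition~7.5]{BLT}}]
For $\varphi\in\Sig$, let $N_\varphi$ be the least positive integer such that
$\tilde Z_\varphi(s):=N_\varphi^{-s}Z_\varphi(s)$ is a Dirichlet series
$\sum_{n\geq1}a_nn^{-s}$ with nonnegative integer coefficients. The state $\varphi$
is \emph{minimal} if the residue of $\tilde Z_\varphi$ at $s=2$ is least among
those of all states in $\Sig$. The space of minimal states is denoted by $\Smin$.
\end{definition}

The first assertion of the next lemma is proved as in \cite[Lemma~7.4]{BLT}.

\begin{lemma}\label{lem:minimal}
If $\varphi\in\Sig$ has class $\fk$ and multiplicity $d$, then
$\tilde Z_\varphi(s)=d\,\zeta_\fk(s-1)$. The state $\varphi$ is minimal if and only
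if $d=1$.
\end{lemma}

\begin{proof}
For a positive integer $k$, Proposition~\ref{prop:structure} gives
\[
k^{-s}Z_\varphi(s)=d\sum_{\fa\in\fk,\ \fa\subseteq R}N(\fa)
\Big(\frac{kN(\fa)}{\unk}\Big)^{-s}.
\]
The terms of a generalized Dirichlet series are determined by its sum, as one sees
by comparing leading terms as $s\to\infty$. So this is an ordinary Dirichlet series
exactly when $\unk$ divides $kN(\fa)$ for every integral $\fa\in\fk$. By (N1) one
of the norms $N(\fa)$ is prime to $\unk$, so the condition is that $\unk$ divides
$k$. Hence $N_\varphi=\unk$ and $\tilde Z_\varphi(s)=d\,\zeta_\fk(s-1)$. By (N2)
the residue at $s=2$ is $dr$, and the value $d=1$ occurs by
Proposition~\ref{prop:characters}.
\end{proof}

\begin{theorem}[{\cite[Theorem~7.6]{BLT}}]\label{thm:main}
Let $K$ be a number field with ring of integers $R$, let $\fm$ be a modulus for
$K$, let $\Gamma$ be a subgroup of $(R/\fm)^*$, and let $\beta>2$. Write
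$\pi_0(\Smin)$ for the set of connected components of the space of minimal states
of $(C^*_\lambda(R\rtimes R_{\fm,\Gamma}),\sigma)$, and $\bar\varphi$ for the
component of $\varphi$. With $\kappa$ as in \eqref{eq:kappa}, the following hold.
\begin{enumerate}
\item[(i)] $|\pi_0(\Smin)|=\kappa\cdot|\cI_\fm/i(K_{\fm,\Gamma})|$.
\item[(ii)] The partition function of $\varphi\in\Smin$ depends only on
$\bar\varphi$, and for $\Re s>2$,
\[
\sum_{\bar\varphi\in\pi_0(\Smin)}\tilde Z_\varphi(s)=\kappa\,\zeta_{K,\fm}(s-1).
\]
\item[(iii)] $\displaystyle\lim_{s\to\infty}\sum_{\bar\varphi\in\pi_0(\Smin)}
\tilde Z_\varphi(s)=\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:minimal} and Proposition~\ref{prop:characters}, $\Smin$ is
homeomorphic to $\bigsqcup_{\fk\in\Cl}\widehat S_\fk$. Each $\widehat S_\fk$ has
$\kappa$ components by Lemma~\ref{lem:components}, which proves (i). On all of
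$\widehat S_\fk$ we have $Z_\varphi(s)=\unk^s\zeta_\fk(s-1)$ and
$\tilde Z_\varphi(s)=\zeta_\fk(s-1)$, and summing over the components gives (ii).
Part (iii) follows because $R$ is the only integral ideal of norm one, so that
$\zeta_{K,\fm}(s-1)\to1$ as $s\to\infty$.
\end{proof}

\begin{corollary}[{cf.\ \cite[Corollary~7.7]{BLT}}]
The numbers $\kappa$ and $|\cI_\fm/i(K_{\fm,\Gamma})|$, the function
$\zeta_{K,\fm}$, and the partial zeta function $\zeta_{[R]}$ of the trivial class
are invariants of the C*-dynamical system
$(C^*_\lambda(R\rtimes R_{\fm,\Gamma}),\sigma)$.
\end{corollary}

\begin{proof}
An equivariant isomorphism induces a homeomorphism between the spaces of minimal
states that preserves partition functions. Part (iii) of Theorem~\ref{thm:main}
recovers $\kappa$, and then (i) and (ii) recover the class number and
$\zeta_{K,\fm}$. Among the functions $\tilde Z_\varphi(s+1)$ with $\varphi$
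minimal, $\zeta_{[R]}(s)$ is the only one with a nonzero limit as $s\to\infty$.
\end{proof}

\end{document}
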